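\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\Om{\Omega}
\def\la{\lambda}
\def\Id{\mathrm{Id}}
\def\Reg{Reg(\partial\Omega)}
\def\Sing{Sing(\partial\Omega)}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{deff}[teo]{Definition}

\title[Optimal sets for sums of eigenvalues]{A short proof of the regularity of
optimal sets for sums of Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shape optimization, Dirichlet eigenvalues, vectorial free boundary
problems, Alt-Caffarelli-Friedman formula}
\subjclass{49Q10 (35R35, 47A75)}

\begin{document}

\begin{abstract}
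Mazzoleni, Terracini and Velichkov proved that a set minimizing
$\la_1+\dots+\la_k$ at fixed volume in $\R^d$ is connected, and that its boundary
is smooth outside a singular set which obeys the same bounds as in the scalar
one-phase problem. We give a short proof of this theorem. The main step applies
the Alt-Caffarelli-Friedman formula to $u_i-tu_1$, where $u_1,\dots,u_k$ are the
eigenfunctions and $t$ is chosen to balance the positive and negative parts. This
shows that, at every boundary point, all the eigenfunctions are multiples of $u_1$
up to an error of higher order, and so the problem becomes scalar. No boundary
Harnack principle and no vectorial improvement of flatness is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in spectral geometry is whether the domains that optimize a
function of the eigenvalues are smooth. The model case involving several
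eigenvalues is
\begin{equation}\label{P}
\min\Big\{\la_1(\Om)+\dots+\la_k(\Om)\ :\ \Om\subset\R^d\ \text{open},\ |\Om|=1\Big\},
\end{equation}
where $d\ge2$ and $\la_1(\Om)\le\la_2(\Om)\le\dots$ is the spectrum of the
Dirichlet Laplacian. The regularity of its solutions was established by Mazzoleni,
Terracini and Velichkov \cite{mtv}. The purpose of this paper is to give a simpler
proof of their theorem. We start from the same earlier results as they do.

\begin{teo}[Bucur \cite{bucur}; Mazzoleni-Pratelli \cite{mp};
Bucur-Mazzoleni-Pratelli-Velichkov \cite{bmpv}]\label{known}
Problem \eqref{P} has a solution, and every solution is also optimal among
quasi-open sets of unit measure. On a solution, the first $k$ eigenfunctions,
extended by zero, have Lipschitz representatives with compact support in $\R^d$.
\end{teo}

Let $d^*$ be the first dimension in which a minimizer of the scalar one-phase
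problem can have a singular free boundary. One has $5\le d^*\le7$ by \cite{js,dsj},
and the preprint \cite{oai} announces that $d^*=7$. The value plays no role below.

\begin{deff}
An open set $\Om\subset\R^d$ is $d^*$-regular if $\partial\Om$ splits into a
relatively open part $\Reg$, which is a $C^\infty$ hypersurface, and a closed
remainder $\Sing$ such that:
\begin{itemize}
\item $\Sing=\emptyset$ when $d<d^*$;
\item $\Sing$ is finite when $d=d^*$;
\item $\HH^s(\Sing)=0$ for all $s>d-d^*$ when $d>d^*$.
\end{itemize}
\end{deff}

\begin{teo}[{\cite[Theorem 1.3]{mtv}}]\label{main}
Let $\Om$ solve \eqref{P} and let $U=(u_1,\dots,u_k)$ be the vector of its first
$k$ orthonormal eigenfunctions. Then $\Om$ is connected and equals $\{|U|>0\}$ up
to a set of zero capacity. The representative $\Om=\{|U|>0\}$ is $d^*$-regular,
the function $|U|$ is $C^\infty$ in $\Om\cup\Reg$, and
\begin{equation}\label{optcond}
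\big|\nabla|U|\big|=\sqrt\Lambda\quad\text{on }\Reg,\qquad\text{where}\quad
\Lambda=\frac2d\sum_{i=1}^k\la_i(\Om).
\end{equation}
\end{teo}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Corollary \ref{connected}. Proposition \ref{smooth} gives
the smoothness of $\Reg$ and of $|U|$, together with \eqref{optcond}. The bounds
on $\Sing$ are in Proposition \ref{dimension}.
\end{proof}

The representative $\{|U|>0\}$ is also the one used in \cite{mtv}. A choice is
necessary, because removing a closed set of zero capacity preserves optimality.

The difficulty in Theorem \ref{main} is that \eqref{optcond} couples $k$ functions,
all but one of which change sign. We decouple them as follows. Since the complement
of $\Om$ has positive density at each $x_0\in\partial\Om$, the
Alt-Caffarelli-Friedman formula gives
\[
\sup_{B_r(x_0)}(u_i-tu_1)^+\cdot\sup_{B_r(x_0)}(u_i-tu_1)^-\le Cr^{2+2\beta}
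\]
for some $\beta>0$, uniformly for bounded $t$. For each $r$, the intermediate value
theorem provides a $t$ for which the two factors are equal, and then
$|u_i-tu_1|\le Cr^{1+\beta}$ in $B_r(x_0)$. It follows that
\begin{equation}\label{introexp}
U(x)=a(x_0)\,u_1(x)+O\big(|x-x_0|^{1+\beta}\big),
\end{equation}
with $a$ H\"older continuous on the whole of $\partial\Om$. Hence the blow-up
limits are scalar, and $u_1$ solves a one-phase problem with
$|\nabla u_1|=\sqrt\Lambda/|a|$ on $\partial\Om$.

\medskip
\noindent{\bf Further remarks and comments.}
The earlier proofs in general dimension handle the coupling in one of two ways
(see the survey \cite{tv}).

The first, introduced in \cite{mtv} and by Caffarelli, Shahgholian and Yeressian
\cite{csy}, derives a scalar problem for $u_1$ from the boundary Harnack principle.
In \cite{mtv} this requires identifying the limit of the Weiss energy with the
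density, proving a density gap and Reifenberg flatness, and then applying the
theorems of Kenig-Toro \cite{kt} and Jerison-Kenig \cite{jk} on NTA domains. The
most direct version that we know is due to Maiale, Tortone and Velichkov
\cite{matv}. It avoids NTA domains, but needs two kinds of Harnack chains, an
estimate of Krylov-Safonov type and an iteration up to the boundary. The second
way, due to Kriventsov and Lin \cite{kl} and to De Silva and Tortone \cite{dst},
is to carry out the improvement of flatness for the system itself.

We keep the scalar problem for $u_1$ from \cite{mtv,csy}, but reach it through
\eqref{introexp}. This says less than the boundary Harnack principle, since the
error is not compared with $u_1(x)$, and its proof (Section \ref{sec:acf}) takes
about a page. We also do not need the strong convergence of blow-up sequences, a
notion of vectorial viscosity solution, or the higher order boundary Harnack
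principle \cite{dss}.

The decay of the functional of \cite{acf} under a density condition goes back to
Aguilera, Caffarelli and Spruck \cite{acs}. It serves to build Harnack chains in
\cite{acs,matv} and to prove connectedness in \cite{kl}. What we have not found in
the literature is its use on balanced differences, and the overlapping argument in
Corollary \ref{connected}. The remaining steps adapt known arguments. We prove them
in full and name their sources as they occur.

\medskip
\noindent{\bf Plan of the paper.}
Section \ref{sec:eigen} collects what follows from direct comparison:
connectedness, non-degeneracy and the exterior density estimate. Section
\ref{sec:acf} contains the proof of \eqref{introexp}. Blow-up limits are described
in Section \ref{sec:blowup}, and the proof is completed in Section \ref{sec:reg}.

\medskip
\noindent{\bf Preliminaries and notations.}
From now on $\Om$ is a solution of \eqref{P}, $\la_i=\la_i(\Om)$, and $U$, $\Lambda$
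are as in Theorem \ref{main}. We call $L$ the Lipschitz constant of $U$. Positive
constants $c,C$ may depend on $d$, $k$ and $\Om$, but not on points or radii. We
write $B_r=B_r(0)$, $x=(x',x_d)$ and $w^\pm=\max\{\pm w,0\}$, while $\partial_r$ and
$\nabla_\tau$ are the radial and tangential derivatives. For a scalar or
vector-valued $V$ we put
\[
J(V,D)=\int_D|\nabla V|^2+\Lambda\big|D\cap\{V\ne0\}\big|,\qquad J(V)=J(V,\R^d).
\]

Besides Theorem \ref{known} and textbook facts on linear elliptic equations and
Hausdorff measures, we use three results, all about scalar functions. The first is
the inequality behind the Alt-Caffarelli-Friedman formula.

\begin{teo}[Friedland-Hayman \cite{fh}]\label{FH}
Let $v$ be a Lipschitz function on $\partial B_r$, let $\theta$ be the fraction of
the area of $\partial B_r$ on which $v\neq0$, and let $\gamma=2(1-\theta)$. Then
\[
\int_{\partial B_r}|\nabla_\tau v|^2\ge\frac{\gamma(\gamma+d-2)}{r^2}\int_{\partial B_r}v^2.
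\]
\end{teo}

\noindent For $\theta<1/4$, this is stated in \cite{fh} with the larger value
$\gamma=\frac32+\frac12\log\frac1{4\theta}$.

The other two results are also used in \cite{mtv}. A continuous $u\ge0$ satisfies
$|\nabla u|=g$ on $\partial\{u>0\}$ \emph{in the viscosity sense} if the following
holds for each $x_0\in\partial\{u>0\}$ and each $\varphi\in C^2$ with
$\varphi(x_0)=0$ and $\nabla\varphi(x_0)\ne0$: if $\varphi^+\le u$ near $x_0$, then
$|\nabla\varphi(x_0)|\le g(x_0)$, and if $\varphi^+\ge u$ near $x_0$, then
$|\nabla\varphi(x_0)|\ge g(x_0)$.

A \emph{scalar minimizer} is a Lipschitz function $u\ge0$ on $\R^d$ such that
$J(u,B_R)\le J(v,B_R)$ whenever $R>0$ and $v-u\in H^1_0(B_R)$. Its singular set
$\Sigma(u)$ consists of the points $y\in\partial\{u>0\}$ for which no sequence
$u(y+s_n\,\cdot)/s_n$, $s_n\to0$, converges locally uniformly to a function
$\sqrt\Lambda\,(x\cdot\nu)^+$ with $|\nu|=1$.

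\begin{teo}[Alt-Caffarelli \cite{ac}, Weiss \cite{weiss}; see
{\cite[Proposition 7.1 and Theorem 1.4]{vel}}]\label{scalar}
A scalar minimizer $u$ satisfies $|\nabla u|=\sqrt\Lambda$ on $\partial\{u>0\}$ in
the viscosity sense. If $d<d^*$, then $\Sigma(u)=\emptyset$. If $d\ge d^*$, then
$\HH^s(\Sigma(u))=0$ for all $s>d-d^*$.
\end{teo}

\begin{teo}[De Silva {\cite[Theorem 1.1]{desilva}}]\label{DS}
For $\beta\in(0,1)$ there is $\bar\eps=\bar\eps(d,\beta)>0$ with the following
property. Let $v\ge0$ and $f$ be continuous in $B_1$, with $\Delta v=f$ in
$\{v>0\}$ and $|\nabla v|=g$ on $B_1\cap\partial\{v>0\}$ in the viscosity sense.
Assume that $0\in\partial\{v>0\}$, $g(0)=1$, and
\[
\|f\|_{L^\infty(B_1)}\le\bar\eps,\qquad[g]_{C^{0,\beta}(B_1)}\le\bar\eps,\qquad
(x_d-\bar\eps)^+\le v\le(x_d+\bar\eps)^+\ \text{ in }B_1.
\]
Then $\partial\{v>0\}$ is a $C^{1,\alpha}$ graph in $B_{1/2}$, for some $\alpha\in(0,1)$.
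\end{teo}

\section{First properties of the eigenfunctions}\label{sec:eigen}

For $V\in H^1(\R^d;\R^k)$, let $G(V)=\int V\otimes V$ be the Gram matrix of its
components. We use the operator norm for matrices. This section is devoted to the
following three statements.

\begin{prop}[Quasi-minimality]\label{quasimin}
We have $U\neq0$ almost everywhere in $\Om$ and, with $K=J(U)$,
\begin{equation}\label{Q}
J(U)\le J(V)+K\|G(V)-\Id\|\qquad\text{for all }V\in H^1(\R^d;\R^k).
\end{equation}
\end{prop}

\begin{cor}[Connectedness]\label{connected}
The set $\Om$ is connected and contained in $\{|U|>0\}$, and
$\{|U|>0\}\setminus\Om$ has zero capacity.
\end{cor}

Thus $\{|U|>0\}$ is a solution of \eqref{P} with the same eigenfunctions. Once the
corollary is proved, we assume that $\Om=\{|U|>0\}$ and that $u_1>0$ in $\Om$.

\begin{prop}[Behavior near the boundary]\label{boundary}
There are $C_0,c_0>0$ and $\eps_0,r_0\in(0,1)$ such that, for all $r\le r_0$:
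\begin{enumerate}[(i)]
\item $|U|\le C_0u_1$ in $\R^d$;
\item $\sup_{B_r(x_0)}u_1\ge c_0r$ for every $x_0\in\overline\Om$;
\item $|B_r(x_0)\setminus\Om|\ge\eps_0|B_r|$ for every $x_0\in\partial\Om$.
\end{enumerate}
\end{prop}

\subsection{Quasi-minimality and connectedness}
As in \cite{mtv}, we remove the constraints by scaling and orthonormalization.

\begin{proof}[\bf Proof of Proposition \ref{quasimin}]
We may assume that $\mu=|\{V\ne0\}|$ is finite. Let $S=\la_1+\dots+\la_k$. If
$G(V)=\Id$, then $\int|\nabla V|^2$ is at least the sum of the first $k$ eigenvalues
of the quasi-open set $\{V\neq0\}$. By scaling and the choice $\Lambda=2S/d$,
\[
J(V)\ge S\mu^{-2/d}+\Lambda\mu\ge S+\Lambda\ge J(U).
\]
Taking $V=U$ gives $|\{U\ne0\}|=1$, which is the first claim. For a general $V$, let
$\eps=\|G(V)-\Id\|$. If $\eps\ge1$, then \eqref{Q} is trivial. Otherwise
$G(V)^{-1/2}V$ has orthonormal components and the same zero set as $V$. Hence
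$J(U)\le J(G(V)^{-1/2}V)\le(1-\eps)^{-1}J(V)$, which is \eqref{Q}.
\end{proof}

Since $G(V)-\Id=\int(V\otimes V-U\otimes U)$, we obtain two special cases:
\begin{align}
J(U)&\le J(\zeta U)+K\int(1-\zeta^2)|U|^2
&&\text{if }0\le\zeta\le1\text{ and }\zeta U\in H^1,\label{Q1}\\
J(U,B)&\le J(V,B)+K\int_B\big(|U|^2+|V|^2\big)
&&\text{if }V=U\text{ outside the ball }B.\label{Q2}
\end{align}

\begin{proof}[\bf Proof of Corollary \ref{connected}]
Assume that $\Om$ is the disjoint union of two non-empty open sets. We can choose
and reorder the eigenfunctions so that $U=(U',U'')$, where $U'$ vanishes on the
second set and $U''$ on the first. Both blocks are present, because $U\ne0$ almost
everywhere in $\Om$. We slide one over the other: for $z\in\R^d$, let
\[
V_z=\big(U',U''(\cdot-z)\big),\qquad p_z=|U'|\,|U''(\cdot-z)|.
\]
Then
\[
J(V_z)=J(U)-\Lambda|\{p_z>0\}|,\qquad
\|G(V_z)-\Id\|\le\int p_z\le|\{p_z>0\}|\max p_z.
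\]
By \eqref{Q}, $\max p_z$ is either $0$ or at least $\Lambda/K$. This is impossible,
since $z\mapsto\max p_z$ is continuous, vanishes at $z=0$ and is not identically
zero. So $\Om$ is connected and $u_1$ has no zeros in $\Om$. Finally, $U$ is
continuous and belongs to $H^1_0(\Om;\R^k)$, so it vanishes quasi-everywhere
outside $\Om$.
\end{proof}

\subsection{Non-degeneracy and exterior density}
The estimates of Proposition \ref{boundary} appear in both \cite{mtv} and \cite{kl}.
For (i) we combine a truncation in the spirit of \cite{bucur} with the iteration of
\cite{kl}. The argument for (ii) comes from \cite{dt,kl}, and that for (iii) from
\cite{ac}.

In $\Om$ we have $\Delta|U|\ge U\cdot\Delta U/|U|\ge-\la_k|U|$. So the continuous
function $e^{\sqrt{\la_k}\,t}|U(x)|$ is subharmonic where it is positive, and hence
in all of $\R^{d+1}$. The mean value inequality gives
\begin{equation}\label{mean}
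|U(x)|\le Cr^{-d}\int_{B_r(x)}|U|\qquad\text{for }x\in\R^d,\ r\le1.
\end{equation}
For the same reason, $\Delta u_1\ge-\la_1u_1\ge-C$ in $\R^d$.

\begin{proof}[\bf Proof of Proposition \ref{boundary}]
(i) Let $D_t=\{0<|U|<t\}$. The map $p\mapsto(1-t/|p|)^+p$ is $1$-Lipschitz on
$\R^k$, so \eqref{Q1} with $\zeta=(1-t/|U|)^+$ gives
\[
\Lambda|D_t|\le2Kt\int|U|\le Ct.
\]
For small $t$, let $m(t)>0$ be the minimum of $u_1/|U|$ on the compact set
$\{|U|\ge t\}\subset\Om$. The function $v=m(t)|U|-u_1$ satisfies $v\le0$ on
$\partial D_t$ and $\Delta v\ge-\la_k\,m(t)\,t$ in $D_t$. As $\Om$ is bounded, the
Alexandrov maximum principle \cite[Theorem 9.1]{gt} yields
$v\le Cm(t)\,t\,|D_t|^{1/d}$ in $D_t$. Dividing by $|U|$ on $\{t/2\le|U|<t\}$, we get
\[
m(t/2)\ge\big(1-Ct^{1/d}\big)\,m(t).
\]
For small $t$ the product $\prod_{j\ge0}\big(1-C(2^{-j}t)^{1/d}\big)$ is positive,
and so $\inf m>0$.

\smallskip
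(ii) By continuity we may take $x_0=0\in\Om$. For $r\le1$ let
$M(r)=r^{-1}\sup_{B_r}|U|$. Choose $0\le\zeta\le1$ with $\zeta=0$ in $B_{r/2}$,
$\zeta=1$ outside $B_r$ and $|\nabla\zeta|\le2/r$. Testing the equation of $u_i$
with $\zeta^2u_i$, we find
\[
\int|\nabla(\zeta u_i)|^2=\la_i\int\zeta^2u_i^2+\int u_i^2|\nabla\zeta|^2
\le\int|\nabla u_i|^2+\frac4{r^2}\int_{B_r}u_i^2.
\]
Thus \eqref{Q1} gives $|\Om\cap B_{r/2}|\le Cr^dM(r)^2$. By \eqref{mean},
\[
M(r/4)\le Cr^{-d}\,|\Om\cap B_{r/2}|\,M(r)\le C_1M(r)^3.
\]
If $C_1M(r)^2\le1$, then $M(4^{-j}r)\le M(r)$ for all $j$, which contradicts
$U(0)\ne0$. Hence $M(r)\ge C_1^{-1/2}$, and (ii) follows from (i).

\smallskip
(iii) Let $x_0=0\in\partial\Om$ and let $h$ be the harmonic replacement of $u_1$ in
$B_r$, so that $0\le h\le Lr$ there. By \eqref{Q2} with $V=(h,u_2,\dots,u_k)$ and
the Poincar\'e inequality,
\begin{equation}\label{repl}
\frac c{r^2}\int_{B_r}(h-u_1)^2\le\int_{B_r}\big(|\nabla u_1|^2-|\nabla h|^2\big)
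\le\Lambda|B_r\setminus\Om|+Cr^{d+2}.
\end{equation}
Since $\Delta u_1\ge-C$, we have $h\ge u_1-Cr^2$. For small $r$, (ii) and the Harnack
inequality then give $h\ge cr$ in $B_{r/2}$. On the other hand $u_1(x)\le L|x|$, so
$h-u_1\ge cr/2$ in a ball of radius comparable to $r$. The left-hand side of
\eqref{repl} is therefore at least $c'r^d$, which proves (iii) for $r_0$ small.
\end{proof}

\section{Alt-Caffarelli-Friedman formula and proportionality of the eigenfunctions}
\label{sec:acf}

The next proposition is the central step of the proof.

\begin{prop}[Proportionality at the boundary]\label{expansion}
There are $\beta\in(0,1)$ and a map $a\in C^{0,\beta}(\partial\Om;\R^k)$, with first
component $a_1\equiv1$, such that
\begin{equation}\label{exp}
|U-a(x_0)u_1|\le Cr^{1+\beta}\quad\text{in }B_r(x_0),\qquad
\text{for all }x_0\in\partial\Om,\ r\le r_0.
\end{equation}
\end{prop}

It rests on the following lemma, which is the computation of \cite{acf,acs} with a
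lower order term.

\begin{lemma}[Product estimate]\label{product}
There is $\beta\in(0,1)$ such that, for all $\xi\in\R^k$, $x_0\in\partial\Om$ and
$r\le r_0$,
\[
\sup_{B_r(x_0)}(\xi\cdot U)^+\cdot\sup_{B_r(x_0)}(\xi\cdot U)^-\le C|\xi|^2r^{2+2\beta}.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and $|\xi|=1$, and put
\[
w=\xi\cdot U,\qquad I_\pm(r)=\int_{B_r}\frac{|\nabla w^\pm|^2}{|x|^{d-2}}\le Cr^2,
\qquad\Phi(r)=\frac{I_+(r)I_-(r)}{r^4}\le C.
\]
Let $\theta_\pm(r)$ and $\sigma(r)$ be the fractions of $\partial B_r$ on which
$\pm w>0$ and $w=0$, and let $\gamma_\pm=2(1-\theta_\pm)$. Then
$\gamma_++\gamma_-=2+2\sigma$.

Let $v=w^\pm$. In $\Om$ we have $|\Delta w|\le\la_kL|x|$. Testing with
$v\varphi\in H^1_0(\Om)$, where $\varphi\in C_c^\infty(\R^d)$, shows that
$\Delta(v^2/2)=|\nabla v|^2+O(|x|^2)$ in $\R^d$. We multiply by $|x|^{2-d}$ and use
Green's formula in $B_r$. The origin does not contribute, since $v\le L|x|$. So, for
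almost every $r$,
\[
I_\pm(r)\le r^{2-d}\int_{\partial B_r}\Big(v\,\partial_rv+\frac{d-2}{2r}v^2\Big)+Cr^4.
\]
By Theorem \ref{FH} and the inequality
$(\partial_rv)^2+\gamma_\pm^2v^2/r^2\ge2\gamma_\pm v\,\partial_rv/r$,
\[
rI_\pm'(r)=r^{3-d}\int_{\partial B_r}|\nabla v|^2
\ge2\gamma_\pm r^{2-d}\int_{\partial B_r}\Big(v\,\partial_rv+\frac{d-2}{2r}v^2\Big)
\ge2\gamma_\pm I_\pm(r)-Cr^4.
\]
Hence $r\Phi'\ge4\sigma\Phi-C_2r^2$ for some $C_2>0$, and the positive function
$\Psi=\Phi+C_2r^2$ satisfies
\[
r\Psi'\ge4\sigma\Phi+C_2r^2\ge\sigma\Psi.
\]
Define $\kappa$ by $\kappa^d=\eps_0/2$. Since $w=0$ outside $\Om$, Proposition
\ref{boundary} (iii) gives
\[
\int_{\kappa r}^r\frac{\sigma(s)}s\,ds\ge
\frac{|\{w=0\}\cap(B_r\setminus B_{\kappa r})|}{d\,|B_r|}\ge\frac{\eps_0}{2d}.
\]
Thus $\Psi(\kappa r)\le e^{-\eps_0/(2d)}\Psi(r)$ for $r\le r_0$. By iteration,
$\Phi(r)\le Cr^{4d\beta}$ for some $\beta=\beta(d,\eps_0)\in(0,1)$. Finally, $v(0)=0$
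and $|\nabla v|\le L$, so Morrey's inequality gives
\[
\Big(\frac1r\sup_{B_r}v\Big)^{2d}\le\frac C{r^d}\int_{B_r}|\nabla v|^{2d}
\le\frac C{r^d}\int_{B_r}|\nabla v|^2\le\frac C{r^2}I_\pm(r).
\]
Multiplying the inequalities for the two signs, we obtain the claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{expansion}]
Fix a ball $B=B_r(x_0)$ with $x_0\in\partial\Om$ and $r\le r_0$, and an index
$i\ge2$. The function
\[
t\mapsto\sup_B(u_i-tu_1)^+-\sup_B(u_i-tu_1)^-
\]
is continuous. Since $|u_i|\le C_0u_1$, it is non-negative at $t=-C_0$ and
non-positive at $t=C_0$. So it vanishes at some $t_i\in[-C_0,C_0]$, and by Lemma
\ref{product} both suprema are then at most $Cr^{1+\beta}$. The vector
$a_B=(1,t_2,\dots,t_k)$ therefore satisfies
\begin{equation}\label{aB}
|U-a_Bu_1|\le Cr^{1+\beta}\quad\text{in }B.
\end{equation}
Let $B'\subset B$ be a ball centered on $\partial\Om$, of radius at least $r/2$.
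By \eqref{aB} for $B$ and $B'$, we have $|a_B-a_{B'}|\,u_1\le Cr^{1+\beta}$ in $B'$.
Since $\sup_{B'}u_1\ge c_0r/2$,
\begin{equation}\label{aBB}
|a_B-a_{B'}|\le Cr^\beta.
\end{equation}
Summing over dyadic radii, we see that $a(x_0)=\lim_{r\to0}a_{B_r(x_0)}$ exists and
that $|a(x_0)-a_{B_r(x_0)}|\le Cr^\beta$. As $u_1\le Lr$ in $B$, \eqref{exp} follows
from \eqref{aB}. If $y_0\in\partial\Om$ and $r=|x_0-y_0|\le r_0/2$, then \eqref{aBB}
for $B_r(y_0)\subset B_{2r}(x_0)$ gives $|a(x_0)-a(y_0)|\le Cr^\beta$. Since $a$ is
bounded, it belongs to $C^{0,\beta}(\partial\Om;\R^k)$.
\end{proof}

\section{Blow-up limits}\label{sec:blowup}

Let $x_0\in\partial\Om$ and $r_n\to0$. The functions $U_n(x)=U(x_0+r_nx)/r_n$ are
$L$-Lipschitz and vanish at the origin, so a subsequence converges locally
uniformly. Its limit $U_0$ is called a \emph{blow-up limit at $x_0$}.

\begin{prop}[Blow-up limits are scalar]\label{blowup}
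Let $U_0$ be a blow-up limit at $x_0$, and let $u=|U_0|$ and $\xi=a(x_0)/|a(x_0)|$.
Then:
\begin{enumerate}[(i)]
\item $U_0=\xi u$ and $0\in\partial\{u>0\}$;
\item $u$ is a scalar minimizer;
\item $u$ is $1$-homogeneous.
\end{enumerate}
\end{prop}

Part (iii) is the argument of Weiss \cite{weiss}, applied to vectors as in
\cite{mtv}. We need it only to show that $\Sing$ is finite when $d=d^*$.

\begin{proof}
Take $x_0=0$.

(i) By \eqref{exp}, $U_0$ equals $a(x_0)$ times its first component, which is
non-negative. By Proposition \ref{boundary} (ii), $\sup_{B_r}u\ge c_0r$ for all $r>0$.

\smallskip
(ii) Let $v\in H^1_{loc}(\R^d)$ equal $u$ outside $B_R$. Let $R'>R$ and let
$\eta\in C_c^\infty(B_{R'};[0,1])$ equal $1$ on $B_R$. The function
$V_n=\xi v+(1-\eta)(U_n-U_0)$ coincides with $\xi v$ in $B_R$ and with $U_n$ outside
$B_{R'}$. In between, $V_n=\eta U_0+(1-\eta)U_n$ and so $|\nabla V_n|\le L+o(1)$.
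After rescaling, the error in \eqref{Q2} is $O(r_n^2)$. Therefore
\[
J(U_n,B_R)\le J(V_n,B_{R'})+o(1)\le J(v,B_R)+(L^2+\Lambda)|B_{R'}\setminus B_R|+o(1).
\]
Weak lower semicontinuity and Fatou's lemma give $J(u,B_R)\le\liminf J(U_n,B_R)$.
It remains to let $R'\to R$.

\smallskip
(iii) Let $E(r)=J(U,B_r)$. We use $V(x)=\frac{|x|}rU\big(\frac{rx}{|x|}\big)$ as a
competitor in $B_r$. For almost every $r\le1$, \eqref{Q2} reads
\[
E(r)\le\frac rd\left(E'(r)+\int_{\partial B_r}
\Big(\frac{|U|^2}{r^2}-|\partial_rU|^2\Big)\right)+Cr^{d+2}.
\]
It follows that
\[
\frac d{dr}\left(\frac{E(r)}{r^d}-\frac1{r^{d+1}}\int_{\partial B_r}|U|^2\right)
\ge\frac1{r^d}\int_{\partial B_r}\Big|\partial_rU-\frac Ur\Big|^2-Cr.
\]
The quantity being differentiated is bounded, because $U$ is Lipschitz and $U(0)=0$.
Hence $|x|^{-d-2}|x\cdot\nabla U-U|^2$ is integrable in $B_1$, and for each $R$
\[
\int_{B_R}\frac{|x\cdot\nabla U_n-U_n|^2}{|x|^{d+2}}
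=\int_{B_{Rr_n}}\frac{|x\cdot\nabla U-U|^2}{|x|^{d+2}}\longrightarrow0.
\]
Passing to the limit in the sense of distributions, we get $x\cdot\nabla U_0=U_0$.
\end{proof}

\section{Regularity of the boundary}\label{sec:reg}

We define $\Reg$ as the set of points near which $\partial\Om$ is a $C^{1,\alpha}$
graph for some $\alpha\in(0,1)$, and we put $\Sing=\partial\Om\setminus\Reg$. By
definition, $\Reg$ is relatively open and $\Sing$ is compact. By Proposition
\ref{boundary} (iii), near a regular point $\Om$ lies on exactly one side of the graph.

\subsection{The one-phase problem for $u_1$}
Let $g=\sqrt\Lambda/|a|$ on $\partial\Om$. By Proposition \ref{expansion}, $g$
extends to a function in $C^{0,\beta}(\R^d)$ with $c\le g\le\sqrt\Lambda$. In the
notation of Proposition \ref{blowup},
\begin{equation}\label{u1limit}
\frac{u_1(x_0+r_nx)}{g(x_0)\,r_n}\longrightarrow\frac{u(x)}{\sqrt\Lambda}
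\qquad\text{locally uniformly in }\R^d.
\end{equation}

\begin{lemma}\label{visc}
We have $|\nabla u_1|=g$ on $\partial\Om$ in the viscosity sense.
\end{lemma}

\begin{proof}
Let $\varphi$ be a test function at $x_0\in\partial\Om$ with $\varphi^+\le u_1$ near
$x_0$, and put $p=\sqrt\Lambda\,\nabla\varphi(x_0)/g(x_0)$. By \eqref{u1limit},
$(p\cdot x)^+\le u(x)$. Since $u$ is a scalar minimizer and $0\in\partial\{u>0\}$,
Theorem \ref{scalar} gives $|p|\le\sqrt\Lambda$, that is,
$|\nabla\varphi(x_0)|\le g(x_0)$. If $\varphi^+\ge u_1$, all the inequalities are
reversed.
\end{proof}

\begin{lemma}[Singular points persist in the limit]\label{persist}
Let $U_0$ be the blow-up limit at $x_0$ along $r_n\to0$, and let $u=|U_0|$. If
$x_n\in\Sing$ and $(x_n-x_0)/r_n\to y$, then $y\in\Sigma(u)$.
\end{lemma}

\begin{proof}
We have $u(y)=0$, and Proposition \ref{boundary} (ii) at $x_n$ shows that
$y\in\partial\{u>0\}$. Assume that $y\notin\Sigma(u)$ and fix $\eps>0$. After a
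rotation, there is $s>0$ such that $|u(y+sx)/(s\sqrt\Lambda)-x_d^+|\le\eps/2$ in
$B_2$. By \eqref{u1limit} and the continuity of $g$, for large $n$ the function
\[
v_n(x)=\frac{u_1(x_n+sr_nx)}{g(x_n)\,sr_n}\qquad\text{satisfies}\qquad
|v_n-x_d^+|\le\eps\quad\text{in }B_2.
\]
If $x\in B_1$, $x_d<0$ and $v_n(x)>0$, then Proposition \ref{boundary} (ii) gives
$c|x_d|\le\sup_{B_{|x_d|}(x)}v_n\le\eps$. Consequently
\[
(x_d-C\eps)^+\le v_n\le(x_d+C\eps)^+\quad\text{in }B_1,
\]
with $C$ independent of $\eps$, $s$ and $n$. Moreover
$\Delta v_n=-\la_1s^2r_n^2v_n$ in $\{v_n>0\}$ and, by Lemma \ref{visc},
$|\nabla v_n|=g_n$ on $\partial\{v_n>0\}$, where $g_n(x)=g(x_n+sr_nx)/g(x_n)$. Here
$g_n(0)=1$ and $[g_n]_{C^{0,\beta}(B_1)}\to0$. If $C\eps\le\bar\eps$, Theorem
\ref{DS} shows that $x_n\in\Reg$ for large $n$, a contradiction.
\end{proof}

\subsection{The regular part is smooth}
We apply the hodograph transform of Kinderlehrer and Nirenberg \cite{kn} to the
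whole system; compare the appendix of \cite{kl}, where analyticity is obtained.
After a rotation in $\R^k$ the linearized system is diagonal, so the Schauder
estimates for the Laplacian are enough.

We recall them in the form we need (see \cite{adn} and \cite[Chapters 6 and 8]{gt}).
Let $m\ge1$, $B_r^+=B_r\cap\{y_d>0\}$ and $\Gamma=B_1\cap\{y_d=0\}$, and let
$\|\cdot\|_m$ be the norm of $C^{m,\alpha}(\overline{B_1^+})$. If
$w\in C^{m,\alpha}(\overline{B_1^+})$ vanishes near $\partial B_1$ and
$\Delta w=\dv F$ in $B_1^+$, then
\begin{equation}\label{schauder}
\|w\|_m\le C(d,m,\alpha)\big(\|w\|_{L^\infty}+\|F\|_{m-1}
+\|\partial_dw\|_{C^{m-1,\alpha}(\Gamma)}\big),
\end{equation}
and the last term can be omitted if $w=0$ on $\Gamma$. Also, eigenfunctions are
$C^{m,\alpha}$ up to any $C^{m,\alpha}$ portion of the boundary.

\begin{prop}\label{smooth}
$\Reg$ is a $C^\infty$ hypersurface, $|U|$ is $C^\infty$ in $\Om\cup\Reg$, and
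\eqref{optcond} holds.
\end{prop}

\begin{proof}
\emph{Step 1. The boundary condition.} Let $\nu$ be the inner unit normal at a
regular point. Since $U$ is $C^1$ up to $\Reg$ and vanishes there,
$\nabla U=b\otimes\nu$ at this point, with $b=\partial_\nu U$. The blow-up limit has
modulus $|b|(x\cdot\nu)^+$. By Proposition \ref{blowup} and Theorem \ref{scalar},
\begin{equation}\label{gradU}
|\nabla U|=|\partial_\nu U|=\sqrt\Lambda\quad\text{on }\Reg.
\end{equation}

\emph{Step 2. Change of variables.} Suppose that $\partial\Om$ is $C^{m,\alpha}$ near
a regular point, with $m\ge1$. We show in Steps 2 and 3 that it is $C^{m+1,\alpha}$
near that point. We may assume that the point is $0$ and that $\nu(0)=e_d$. By
\eqref{gradU} there is an orthogonal matrix $O$ such that $V=\Lambda^{-1/2}OU$
satisfies $\nabla v_1(0)=e_d$ and $\nabla v_i(0)=0$ for $i\ge2$. Then
$y=(x',v_1(x))$ is a $C^{m,\alpha}$ change of variables, taking $\overline\Om$ to
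$\{y_d\ge0\}$ near the origin. We regard
\[
z=(v_1-x_d,\ v_2,\dots,v_k)
\]
as a $C^{m,\alpha}$ function of $y$. It satisfies $z(0)=0$ and $\nabla z(0)=0$. The
inverse map is $x=y-z_1(y)e_d$, so $\partial\Om$ is the graph of $-z_1(\cdot,0)$.

Let $P=\Id-e_d\otimes\nabla z_1$ be the Jacobian matrix of the inverse map. Then
\[
\nabla_xz_i=P^{-T}\nabla z_i,\qquad
\dv\big(\det P\,(P^TP)^{-1}\nabla z_i\big)=\det P\,\Delta_xv_i=:f_i,
\]
and $f\in C^{m-1,\alpha}$, since $\Delta_xv_i$ is a linear combination of
$v_1,\dots,v_k$. Condition \eqref{gradU} becomes
$2\partial_{x_d}z_1+|\nabla_xz|^2=0$. As $P=\Id+O(|\nabla z|)$, we have arrived at
\begin{equation}\label{system}
\begin{cases}
\Delta z=\dv Q(\nabla z)+f&\text{for }y_d>0,\\
\partial_dz_1=q(\nabla z),\quad z_2=\dots=z_k=0&\text{for }y_d=0,
\end{cases}
\end{equation}
where $Q$ and $q$ are smooth near $0$ and vanish at $0$ with their first
derivatives. Replacing $z$ by $z(s\,\cdot)/s$ does not change $Q$ and $q$. So, given
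$\eps>0$, we may assume that \eqref{system} holds in $B_2^+$ and that
$\|\nabla z\|_{C^{m-1,\alpha}(B_2^+)}\le\eps$.

\smallskip
\emph{Step 3. Difference quotients.} Fix $j<d$ and $\eta\in C_c^\infty(B_{1/2})$ equal
to $1$ near $0$. For $0<h<1/4$, write $\psi^h=\psi(\cdot+he_j)$ and
$D_h\psi=(\psi^h-\psi)/h$, and let $w=D_h(\eta z)$. In this step $C$ is independent
of $\eps$ and $h$, and $C'$ is independent of $h$.

We have $\Delta(\eta z)=\dv(\eta Q(\nabla z))+H$ with $H\in C^{m-1,\alpha}$. Hence
\begin{align*}
\Delta w&=\dv\Big(D_h\big(\eta Q(\nabla z)\big)
+\int_0^1H^{th}\,dt\otimes e_j\Big)&&\text{in }B_1^+,\\
\partial_dw_1&=D_h\big(\eta q(\nabla z)\big)+D_h(z_1\partial_d\eta),\qquad
w_2=\dots=w_k=0&&\text{on }\Gamma.
\end{align*}
Since $z\in C^{m,\alpha}$, the functions $w$, $\int_0^1H^{th}dt$,
$D_h(z_1\partial_d\eta)$ and $\nabla w-\eta D_h\nabla z$ are bounded in
$C^{m-1,\alpha}$ uniformly in $h$. Moreover
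\[
D_h\big(\eta Q(\nabla z)\big)=M_h\,\eta D_h\nabla z+(D_h\eta)\,Q(\nabla z^h),\qquad
M_h=\int_0^1Q'\big((1-t)\nabla z+t\nabla z^h\big)\,dt,
\]
and $\|M_h\|_{m-1}\le C\eps$ because $Q'(0)=0$. The same holds for $q$. Applying
\eqref{schauder} to each component of $w$, we obtain
\[
\|w\|_m\le C\eps\|w\|_m+C'.
\]
We take $\eps$ with $C\eps\le1/2$ and let $h\to0$. This gives
$\partial_j(\eta z)\in C^{m,\alpha}$ for all $j<d$. Thus $z_1(\cdot,0)$, and with it
$\partial\Om$, is $C^{m+1,\alpha}$ near $0$.

\smallskip
\emph{Step 4. Conclusion.} By induction at each of its points, $\Reg$ is $C^m$ for
every $m$. So $U$ is $C^\infty$ in $\Om\cup\Reg$. Near a regular point we can then
write $U=\delta W$, where $\delta$ is the distance to $\partial\Om$ and $W$ is smooth
up to the boundary. By \eqref{gradU}, $|W|=\sqrt\Lambda$ on the boundary. Hence
$|U|=\delta|W|$ is smooth and satisfies \eqref{optcond}.
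\end{proof}

\subsection{Size of the singular set}
Lemma \ref{persist} transfers the scalar bounds to $\Om$ by the usual blow-up
argument, as in \cite{giusti,weiss,mtv}.

\begin{prop}\label{dimension}
The set $\Sing$ is empty if $d<d^*$ and finite if $d=d^*$. If $d>d^*$, then
$\HH^s(\Sing)=0$ for all $s>d-d^*$.
\end{prop}

\begin{proof}
In each case we pass to a subsequence along which the blow-up limit $U_0$ at $x_0$
exists, and we apply Theorem \ref{scalar} to the scalar minimizer $u=|U_0|$.

\emph{Case $d<d^*$.} If $x_0\in\Sing$, then Lemma \ref{persist} with $x_n=x_0$ gives
$0\in\Sigma(u)$. But $\Sigma(u)$ is empty.

\emph{Case $d=d^*$.} If the compact set $\Sing$ is infinite, it contains points
$x_n\to x_0$ with $r_n=|x_n-x_0|>0$. By Lemma \ref{persist}, $\Sigma(u)$ contains a
point of $\partial B_1$. Since $u$ is homogeneous, $\Sigma(u)$ contains a half-line.
But $\HH^1(\Sigma(u))=0$.

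\emph{Case $d>d^*$.} Suppose that $\HH^s(\Sing)>0$ for some $s>d-d^*$. By the density
theorem for the Hausdorff content $\HH^s_\infty$ (see \cite[Chapter 11]{giusti}),
there are $x_0\in\Sing$, $r_n\to0$ and $c>0$ such that
\[
\HH^s_\infty(S_n)\ge c,\qquad\text{where}\quad S_n=B_1\cap r_n^{-1}\big(\Sing-x_0\big).
\]
Since $\HH^s(\Sigma(u))=0$, there is an open set $A\supset\Sigma(u)$ with
$\HH^s_\infty(A)<c$. So we can pick $y_n\in S_n\setminus A$. A limit point of $(y_n)$
lies outside $A$, but it belongs to $\Sigma(u)$ by Lemma \ref{persist}. This is a
contradiction.
\end{proof}

\end{document}
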